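\documentclass[aps,pra,onecolumn,preprint,amsmath,amssymb,nofootinbib,11pt]{revtex4}

\begin{document}

\title{Logarithmic entropy corrected holographic dark energy with $F(R,T)$ gravity: all late time solutions and the direction of phantom crossing}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In this paper, linear $F(R,T)$ gravity with matter, radiation and logarithmic entropy corrected holographic dark energy is studied with no ansatz for the scale factor and with the true event horizon as cutoff. We prove that an ever expanding solution has one of four ends, and we find the necessary and sufficient condition on the couplings for each end. One of them is a big rip whose distance below the phantom divide is halved by the entropy correction. We then take the geometric energy densities to be non-negative. For the area law and for the Barrow and Kaniadakis entropies, the equation of state (EoS) of the total dark energy decreases at every epoch at which the holographic density falls with the horizon radius. For the logarithmic entropy, the region $\omega_0>-1$, $\omega_a<0$ is excluded up to an explicit Planck suppressed error, and at most one crossing occurs while the horizon is macroscopic. Finally, we show that one negative geometric term is enough for a crossing from phantom to quintessence at any prescribed matter fraction.
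\end{abstract}
\maketitle

\section{Introduction}\label{s1}

Type Ia supernovae showed that the expansion of the Universe is speeding up \cite{Riess,Perl}, and the cause is called dark energy. Its EoS is often written as $\omega=\omega_0+\omega_a(1-a)$. The DESI measurements, combined with other data, favour $\omega_0>-1$ and $\omega_a<0$, with a passage from the phantom phase to quintessence in the recent past \cite{DESI}. The direction in which a model crosses $\omega=-1$ has therefore become a test of the model.

One candidate is holographic dark energy with the future event horizon as cutoff \cite{CKN,Li}, to which Wei added the logarithmic correction of the entropy \cite{Wei}. Another is $F(R,T)$ gravity, which depends on both curvature and torsion \cite{Myr,Sari,Papa}. Amani and Samiee-Nouri combined the two \cite{Amani}. They assumed a power law scale factor, reconstructed the extra fluid needed to support it, and found graphically that this fluid crosses $\omega=-1$ for two sets of couplings.

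More is now known in general relativity. The local equation for the horizon needs a future boundary condition \cite{Kim}. The fate of the area law with a cosmological constant was studied in Ref.~\cite{Hu}. Yerokhin \cite{Yer} treated a general positive entropy together with fluids of constant $\omega>-1$. He found the end states, and proved that the holographic component crosses $-1$ at most once, downwards, if the entropy grows more slowly than the fourth power of the radius. Kumar et al.\ \cite{Kumar} decided when the cutoff is the true horizon for entropies that grow faster than the area, and bounded $\omega$ from above. These results do not cover the $F(R,T)$ model. Its geometric densities can be negative and can grow with time, and the corrected holographic density can change sign.

In this paper, we determine the late time behaviour of that model for all couplings, including the borderline ones. We also go beyond the crossing theorem of Ref.~\cite{Yer} in two ways. We control the slope of the EoS away from the crossing as well as at it, and we treat the total dark energy, which may contain phantom geometric terms. Both steps use the future boundary condition. To our knowledge these results are new.

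The plan is as follows. Sec.~\ref{s2} recalls the Friedmann equations of $F(R,T)$ gravity. Sec.~\ref{s3} adds the holographic density and reduces the problem to one equation. In Sec.~\ref{s4} we classify its solutions and study the EoS. Sec.~\ref{s5} is a summary.

\section{Basics of $F(R,T)$ gravity}\label{s2}

We use Planck units and the action $S=\int d^4x\sqrt{-g}\,(F(R,T)+L_m)$. For the flat FRW metric the curvature and torsion scalars are
\begin{equation}
R=u+6(\dot H+2H^2),\qquad T=v-6H^2,
\end{equation}
where $H=\dot a/a$, and $u,v$ describe the connection \cite{Myr}. As in Ref.~\cite{Amani}, we take
\begin{equation}
F=\mu R+\nu T,\qquad u=\alpha a^n,\qquad v=\beta a^m .
\end{equation}
The Friedmann equations obtained there can be written as
\begin{equation}\label{fried}
3MH^2=\rho_{tot}+\rho_G,\qquad -M(2\dot H+3H^2)=p_{tot}+p_G ,
\end{equation}
with $M=\mu+\nu$, which we assume positive, and
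\begin{equation}
\rho_G=-\tfrac12\left(\mu\alpha a^n+\nu\beta a^m\right),\qquad p_G=-\rho_G-\tfrac13\rho_G' .
\end{equation}
A prime denotes $d/dN$, where $N=\ln a$ is the $e$-folding number.

We take $\rho_{tot}=\rho_m+\rho_r+\rho_\Lambda$, with matter $\rho_m\propto a^{-3}$, radiation $\rho_r\propto a^{-4}$ and the holographic density $\rho_\Lambda$. Here $\rho_m>0$ and $\rho_r\ge0$. Each component is separately conserved, so the second equation in \eqref{fried} follows from the first. The dark energy and its EoS are
\begin{equation}
\rho_{DE}=\rho_G+\rho_\Lambda,\qquad \omega_{DE}=-1-\frac{\rho_{DE}'}{3\rho_{DE}} .
\end{equation}
In Ref.~\cite{Amani} the name $\rho_{DE}$ was given to the reconstructed fluid $\rho_{tot}-\rho_\Lambda$. No such free function is present here.

\section{Logarithmic entropy corrected holographic dark energy and its horizon}\label{s3}

The corrected holographic density is \cite{Wei}
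\begin{equation}\label{rhoL}
\rho_\Lambda=\frac{3c^2}{R_h^2}+\frac{\gamma\ln R_h^2+\lambda}{R_h^4},\qquad
R_h=a\int_a^\infty\frac{d\tilde a}{H\tilde a^2},
\end{equation}
with $c>0$ and $(\gamma,\lambda)\ne(0,0)$. We put $x=\ln R_h$, $h=HR_h$, $C=c/\sqrt M$ and
\begin{equation}
B(N)=\frac{\rho_m+\rho_r+\rho_G}{3M},\qquad
g(x)=C^2+\frac{2\gamma x+\lambda}{3M}e^{-2x},\qquad
f(x)=e^{-2x}g(x)=\frac{\rho_\Lambda}{3M}.
\end{equation}
Then Eqs.~\eqref{fried} and \eqref{rhoL} give
\begin{equation}\label{ode}
\xi\equiv x'=1-\frac1h,\qquad h^2=E(N,x)\equiv y+g(x),\qquad y=e^{2x}B(N).
\end{equation}
Conversely, Eq.~\eqref{ode} implies $(R_h/a)'=-1/(aH)$ and $(\ln(R_h/a))'=-1/h$. Hence $R_h$ equals the integral in \eqref{rhoL} exactly when $R_h/a\to0$, that is, when \cite{Kim,Yer}
\begin{equation}\label{hor}
\int^\infty\frac{dN}{h}=\infty .
\end{equation}

By a \emph{solution} we mean a trajectory of \eqref{ode} on a half line $N\ge N_0$ with $h>0$ that satisfies \eqref{hor}. Condition \eqref{hor} holds if $h$ is bounded and fails if $h$ grows exponentially. We do not consider recollapsing histories. An expansion cannot end at finite $a$ with $R_h\to0$, because $x\to-\infty$ at bounded $N$ gives either $E<0$ or $x'>0$.

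Differentiating \eqref{ode}, with $E'$ the derivative along the trajectory, we get
\begin{equation}\label{acc}
x''=\frac{E'}{2h^3}=\frac1h\Big(\xi+\frac{H'}{H}\Big),\qquad
\omega_{\rm eff}\equiv-1-\frac{2H'}{3H}=-\frac13-\frac{2}{3h}-\frac{2h'}{3h}.
\end{equation}

The function $B$ is a finite sum of exponentials, and we assume that it is not identically zero. Let $be^{kN}$, with $b\neq0$, be its leading term as $N\to\infty$. Then $B'/B-k$ is exponentially small and $B''/B\to k^2$. For $k\le0$ we write $B_\infty=\lim B$, and for $k>-2$ we put $\sigma=2/(2+k)$.

Let $s_0$ and $s_\infty$ be the signs of the correction at small and large $R_h$. Thus $s_\infty=-s_0={\rm sgn}\,\gamma$ if $\gamma\ne0$, and $s_\infty=s_0={\rm sgn}\,\lambda$ if $\gamma=0$. With subscripts denoting partial derivatives,
\begin{subequations}
\begin{align}
x\to+\infty&:\quad g-C^2,\ g_x,\ g_{xx}=O(xe^{-2x}),\label{large}\\
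x\to-\infty&:\quad g\to s_0\infty,\quad g_x/g\to-2,\quad g_{xx}/g\to4 .\label{small}
\end{align}
\end{subequations}

We shall need three standard facts. For the last two see Ref.~\cite{HW}.
\begin{enumerate}
\item[(i)] Suppose that, at all but finitely many levels, the derivative of a function has a fixed nonzero sign whenever the function is at that level and $N$ is large. Then the function has a limit, possibly infinite. Otherwise it would cross a whole interval of levels infinitely often in both directions.
\item[(ii)] Let $E>0$ on the closed region between two curves $x_-(N)<x_+(N)$. If the flow crosses both curves strictly inwards, every trajectory that starts between them stays there. If it crosses both strictly outwards, at least one trajectory stays there.
\item[(iii)] If a curve $\ell(N)$ satisfies $\ell'\le1-E(N,\ell)^{-1/2}$ for $N\ge N_1$, and $\ell(N_1)=x(N_1)$, then $x\ge\ell$ for $N\ge N_1$.
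\end{enumerate}

\section{$F(R,T)$ gravity together with logarithmic entropy corrected holographic dark energy}\label{s4}

In this section we find the possible ends of a solution, show that each of them is realised, and then turn to the EoS.

\medskip\noindent\textbf{The possible ends.}
At a zero of $x'$, Eq.~\eqref{acc} gives $x''=e^{2x}B'/2$. If $B$ is not constant, $B'$ has a fixed sign for large $N$, so $x'$ vanishes at most once there. If $B$ is constant, Eq.~\eqref{ode} is autonomous. In both cases $x$ is eventually monotonic, and it has a limit $x_\infty$. There are three cases.

\smallskip\emph{Case 1: $x_\infty$ is finite.}
If $k>0$, then $|y|$ grows exponentially. This violates $E>0$ for $b<0$ and violates \eqref{hor} for $b>0$. Hence $k\le0$. Then $x'$ has a limit, which must be zero. So $h\to1$, and $x_\infty$ is a root of
\begin{equation}\label{Phi}
\Phi(x)=g(x)+B_\infty e^{2x}-1 .
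\end{equation}
Also $E'=e^{2x}B'+E_x\xi\to0$, so $h'\to0$.

\smallskip\emph{Case 2: $x_\infty=+\infty$.}
Eventually $h\ge1$, and by \eqref{large}
\begin{equation}\label{yeq}
(\ln|y|)'=2+\frac{B'}{B}-\frac2h=2+k-\frac{2}{\sqrt{C^2+y}}+o(1).
\end{equation}
By (i), $y$ has a limit $y_\infty\ge1-C^2$. This limit is finite. Indeed, for $k\le-2$ the quantity $y=(R_h/a)^2a^2B$ is bounded, since $R_h/a$ decreases. For $k>-2$, an infinite limit would make $h$ grow exponentially by \eqref{yeq}.

Since $y$ is bounded and $x\to\infty$, we have $k<0$. By \eqref{yeq}, $y'$ has a limit, which must be zero, and therefore $h'\to0$.

If $y_\infty\ne0$, Eq.~\eqref{yeq} requires $k>-2$ and $h\to\sigma$. Then $y_\infty=\sigma^2-C^2$, and this must have the sign of $b$.

If $y_\infty=0$, then $h\to C\ge1$, and \eqref{yeq} requires $k\le2/C-2$. Two borderline situations need a closer look.
\begin{itemize}
\item Let $C=1$. Then $x=o(N)$, so $y=O(e^{kN/2})$, while $|g-1|\ge{\rm const}\cdot e^{-2x}=e^{-o(N)}$. Thus $h\ge1$ forces $s_\infty>0$.
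\item Let $C>1$ and $k=2/C-2$, that is, $C=\sigma$. Now $x$ grows linearly, so $g-C^2$ is exponentially small. If $b>0$, then $(\ln y)'\ge(B'/B-k)+2/C-2/\sqrt g$. The right side is integrable, which contradicts $y\to0$. Hence $b<0$.
\end{itemize}

\smallskip\emph{Case 3: $x_\infty=-\infty$.}
Eventually $h\le1$. Since $y=h^2-g$ and $|g|\to\infty$, we get $y/g\to-1$. This gives $bs_0<0$. It also gives $|B|\to\infty$, so $k>0$. From \eqref{small},
\begin{equation}\label{partials}
\frac{E_N}{y}\to k,\quad \frac{E_x}{y}\to4,\quad \frac{E_{NN}}{y}\to k^2,\quad \frac{E_{Nx}}{y}\to2k,\quad \frac{E_{xx}}{y}\to0 .
\end{equation}
Therefore
\begin{equation}
E'=y\left[k+o(1)+(4+o(1))(1-1/h)\right].
\end{equation}
By (i), $h$ has a limit in $[0,1]$. This limit must be $h_*=4/(4+k)$, since any other value gives $|E'|\to\infty$ while $E$ is bounded. So $\xi\to-k/4$. Using \eqref{acc} and \eqref{partials},
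\begin{equation}
E''=E_{NN}+2E_{Nx}\xi+E_{xx}\xi^2+\frac{E_xE'}{2h^3}
=y\left[o(1)+\Big(\frac{2}{h_*^3}+o(1)\Big)E'\right].
\end{equation}
By (i) again, $E'$ has a limit, which is zero because $E$ is bounded. Hence $h'\to0$. The rate $H=he^{-x}$ grows exponentially in $N$, so $a$ diverges at a finite time. This is a big rip.

\medskip\noindent\textbf{Existence of each end.}
We now apply (ii) for large $N$. In each region below $h$ is bounded, so a trapped trajectory satisfies \eqref{hor} and falls under one of the three cases.

\smallskip\emph{De Sitter end.}
Let $k\le0$ and $\Phi(x_*)=0$. The root is isolated, since $\Phi$ is analytic and not identically zero. If $\Phi_x(x_*)<0$, the flow crosses two constant curves close to $x_*$ inwards, and the trapped solutions tend to $x_*$.

If $\Phi_x(x_*)\ge0$, choose $\delta>0$ with $B-B_\infty=O(e^{-2\delta N})$, and take $x_\pm=x_*\pm e^{-\delta N}$. On these curves $\xi=\pm\frac12\Phi_x(x_*)e^{-\delta N}+O(e^{-2\delta N})$, while their slopes are $\mp\delta e^{-\delta N}$. Both are crossed outwards, so some solution tends to $x_*$.

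\smallskip\emph{Holographic end.}
Let $k<2/C-2$, and let either $C>1$, or $C=1$ and $s_\infty>0$. Choose $X$ with $g>1$ on $[X,\infty)$, and $\theta$ with $1-1/C<\theta<-k/2$. Between $x_-=X$ and $x_+=X+\theta N$ we have $y\to0$ uniformly. On $x_-$ the slope $\xi$ is eventually positive, and on $x_+$ it tends to $1-1/C<\theta$. Both curves are crossed inwards. Since $\Phi$ has no root in $[X,\infty)$, the trapped solutions have $x\to\infty$ and $h\to C$.

\smallskip\emph{Scaling end.}
Let $-2<k<0$. On a curve $y={\rm const}$ we have $x\to\infty$ and $h^2\to C^2+y$, and the slope of the curve tends to $-k/2=1-1/\sigma$. So the flow crosses it upwards if $C^2+y>\sigma^2$ and downwards if $0<C^2+y<\sigma^2$.

For $b>0$ and $C<\sigma$, take two positive levels on either side of $\sigma^2-C^2$. They are crossed outwards, and a trapped solution has $h\to\sigma$.

For $b<0$ and $C\ge\sigma$, let $x_+$ be a level $y_1<0$ with $0<C^2+y_1<\sigma^2$. Let $x_-=X$, where $g>\max(1,-y_1)$ on $[X,\infty)$. Both curves are crossed inwards. The trapped solutions have $x\to\infty$, and Case 2 gives $h\to\sigma$.

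\smallskip\emph{Rip end.}
Let $k>0$ and $bs_0<0$. The level $h=h_1$ is the curve $B(N)=W(x)$, where $W=e^{-2x}(h_1^2-g)$. By \eqref{small}, $W\to-s_0\infty$ and $W_x/W\to-4$ as $x\to-\infty$. So this level has a branch with $x\to-\infty$ and slope tending to $-k/4=1-1/h_*$. The flow crosses it upwards if $h_1>h_*$ and downwards if $h_1<h_*$.

Take one level on each side of $h_*$. Since $W$ is monotonic for very negative $x$, between the two curves $h$ lies between the two levels. There $E_x=(4+o(1))y$ has the sign of $b$. Hence the curves are crossed outwards for $b>0$ and inwards for $b<0$. In both cases a solution is trapped, and it has $x\to-\infty$.

\smallskip\emph{Uniqueness for $b>0$.}
Take two solutions with the scaling end, or two with the rip end. Their difference in $x$ tends to zero. For scaling this is because $y$ has the same nonzero limit on both. For the rip it is because $f/B\to-1$ on both and $f_x/f\to-4$. But $E_x>0$ between the two solutions at large $N$, so by \eqref{ode} their distance cannot decrease. They therefore coincide. We have proved the following.

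\medskip\noindent\textbf{Result 1.}
\emph{Every solution has one of the four ends below. A solution with a given end exists if and only if the condition in the last column holds.}
\begin{center}
\begin{tabular}{l|c|c|c|l}
\hline
End & $\lim R_h$ & $\lim HR_h$ & $\lim\omega_{\rm eff}$ & Condition\\
\hline
de Sitter & $e^{x_*}$ & $1$ & $-1$ & $k\le0$ and $\Phi(x_*)=0$\\
holographic & $\infty$ & $C$ & $-\frac13-\frac{2}{3C}$ & $k<\frac2C-2$, and $C>1$ or ($C=1$, $s_\infty>0$)\\
scaling & $\infty$ & $\sigma$ & $-1-\frac k3$ & $-2<k<0$, and\\
 & & & & ($b>0$, $C<\sigma$) or ($b<0$, $C\ge\sigma$)\\
rip & $0$ & $\frac{4}{4+k}$ & $-1-\frac k6$ & $k>0$ and $bs_0<0$\\
\hline
\end{tabular}
\end{center}
\emph{The scaling and rip solutions are unique for $b>0$, and they include a one parameter family for $b<0$.}

\medskip
The proof holds for any finite sum of exponentials $B$, so further fluids of constant EoS can be added. We note three consequences.

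First, for $k>0$ a solution exists exactly when $bs_0<0$, and it ends in a rip. The leading geometric term alone would give $\omega_{\rm eff}=-1-k/3$. The entropy correction cancels this term at leading order, and the limit becomes $-1-k/6$.

Second, let $k\le-2$ and $C<1$, which includes general relativity with $c<1$. Only the de Sitter end is then possible. For $\gamma>0$ the function $g$ has the maximum $C^2+\gamma e^{\lambda/\gamma-1}/(3M)$. So a solution exists if and only if
\begin{equation}
\gamma<0,\qquad\text{or}\quad \gamma=0<\lambda,\qquad\text{or}\quad \gamma>0\ \text{ and }\ \gamma e^{\lambda/\gamma-1}\ge3(M-c^2).
\end{equation}
The big rip expected for $c<1$ in Ref.~\cite{Wei} thus never occurs, because the correction becomes important as $R_h$ shrinks. De Sitter ends of this kind are known for other corrections \cite{Zhang} and for positive entropies \cite{Yer}.

Third, the two sets of couplings plotted in Ref.~\cite{Amani} give $\rho_G=0.1a^2-4a^4$ and $\rho_G=-2a^2-2a^{-2}$, both with $\gamma>0$. In each case $k>0$, $b<0$ and $s_0<0$. With ordinary matter and radiation, neither set has any ever expanding solution. The power laws used there rely on the reconstructed fluid cancelling $\rho_G$.

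\medskip\noindent\textbf{The EoS for non-negative geometric densities.}
We now assume $\mu\alpha\le0$ and $\nu\beta\le0$, with $n$ and $m$ arbitrary. Put $\mathcal G=\rho_G/(3M)$ and $D=\mathcal G+f$, so that $\omega_{DE}'=-(\ln D)''/3$. For a sum of positive terms $D_i$, the quantity $(\ln D)''$ is the weighted mean of $(\ln D_i)''$ plus the weighted variance of $(\ln D_i)'$, with weights $D_i/D$. The terms of $\mathcal G$ are exponentials. So wherever $f>0$, with $\varphi=\ln f$,
\begin{equation}\label{slope}
\omega_{DE}'\le-\frac{f}{3D}\left(\varphi_{xx}\xi^2+\varphi_x\,x''\right).
\end{equation}
We therefore need an upper bound on $x''$, and it comes from the horizon condition.

Fix a time $N_1$, and let $\ell(N)=x_1+\xi_1(N-N_1)$ be the tangent line of the solution there. The function $Y(N)=e^{2\ell(N)}B(N)$ is a sum of exponentials with positive coefficients, and $Y'(N_1)=y'(N_1)$. Its matter term has exponent $2\xi_1-3<0$, so $Y$ is strictly convex. By (iii),
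\begin{equation}\label{fence}
Y(N)+g(\ell(N))\ge h(N_1)^2\ \text{ for all }N\ge N_1\quad\Longrightarrow\quad x\ge\ell\ \text{ and }\ y\ge Y\ \text{ for }N\ge N_1 .
\end{equation}

\smallskip\emph{Log-convex entropies.}
For this paragraph only, replace $g$ by any smooth, positive, non-decreasing function with $\ln g$ convex. This covers the area law, $g=C^2$. It also covers the Barrow and Kaniadakis entropies, and the Tsallis entropies that grow faster than the area, since for these $g$ is a sum of non-negative powers of $R_h$ with positive coefficients (see Table 1 of Ref.~\cite{Kumar}). We allow the expansion to end at finite $a$, provided $R_h/a\to0$ at the end.

Suppose $x''(N_1)\ge0$. The function $Y+g(\ell)$ is convex and has derivative $E'(N_1)\ge0$ at $N_1$. So \eqref{fence} applies. Since also $x'<1$, the trajectory continues for all $N$, with $h^2\ge Y+g(\ell)$. If $Y$ contains a growing exponential, $h$ grows exponentially. If it does not, then $Y'(N_1)<0$, and hence $g_x(x_1)\xi_1>0$. Log-convexity then makes $g(\ell)$ grow exponentially. In both cases \eqref{hor} fails. Thus $x''<0$ at all times. Since $\varphi_{xx}\ge0$, Eq.~\eqref{slope} gives $\omega_{DE}'<0$ whenever $\varphi_x<0$.

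\smallskip\emph{The logarithmic entropy.}
We return to \eqref{rhoL}, for which $g$ is in general neither monotonic nor log-convex. Let $\vartheta=\sup_{x\ge x_1}|g_x|$, which is finite. We claim that
\begin{equation}\label{key}
\xi_1\ge0\quad\Longrightarrow\quad y'(N_1)<\vartheta\,\xi_1 .
\end{equation}
Suppose instead that $y'(N_1)\ge\vartheta\xi_1$. By convexity of $Y$,
\[
Y+g(\ell)\ge h(N_1)^2+\left(y'(N_1)-\vartheta\xi_1\right)(N-N_1)\ge h(N_1)^2 ,
\]
so \eqref{fence} applies. As $Y$ is strictly convex and $Y'(N_1)\ge0$, it contains a growing exponential. As $g$ is bounded on $[x_1,\infty)$, $h$ grows exponentially, which contradicts \eqref{hor}. This proves \eqref{key}.

For $\xi_1=0$, Eq.~\eqref{key} gives $x''<0$. Hence $R_h$ has at most one turning point, and it is a maximum.

Now choose $0<\eta\le1/2$ and a radius $R_c$ such that
\begin{equation}\label{macro}
g\ge\tfrac12C^2,\qquad |g_x|,\ |g_{xx}|\le\tfrac12\eta C^2\qquad\text{for all }R_h\ge R_c .
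\end{equation}
By \eqref{large}, $\eta$ can be taken of order $R_c^{-2}\ln R_c$ for large $R_c$. With couplings of order one and $R_c$ comparable to the present horizon, this means $\eta<10^{-110}$. The times at which $R_h\ge R_c$ form one interval. On it,
\begin{equation}\label{phib}
-\tfrac52\le\varphi_x\le-\tfrac32,\qquad \varphi_{xx}\ge-\tfrac32\eta,\qquad f_{xx}=f(\varphi_x^2+\varphi_{xx})>0 .
\end{equation}

Consider a time in this interval with $\omega_{DE}\ge-1$, that is, $D'\le0$. If $\xi\ge0$, Eq.~\eqref{key} gives $E'=y'+g_x\xi\le2\eta g\xi$. If $\xi<0$, then $f'>0$, so $\mathcal G'<0$ and $B'<0$. Hence $y'=y(2\xi+B'/B)<0$ and $E'\le\eta g|\xi|$. Since $g\le h^2$, in both cases Eq.~\eqref{acc} gives
\begin{equation}\label{xb}
x''\le\eta|\xi|/h .
\end{equation}
Both $\xi^2$ and $|\xi|/h$ are at most $K=\max(1,2/C^2)$. Inserting \eqref{phib} and \eqref{xb} into \eqref{slope}, we obtain $\omega_{DE}'\le\frac43\eta K$.

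At a crossing the error can be removed. Let $\kappa$ be the smallest nonzero value among $|n|$ and $|m|$, with $\kappa=\infty$ if both vanish, and take $\eta\le\kappa$. Where $D'=0$ we have $\mathcal G'=|f_x|\xi$ and
\begin{equation}\label{Dpp}
D''=\mathcal G''+f_{xx}\xi^2-|f_x|\,x'' .
\end{equation}
Also $H'<0$ there, because $\rho_m+\rho_r$ decreases. If $\xi\le0$, Eq.~\eqref{acc} gives $x''<0$, and so $D''>0$. If $\xi>0$, then $h>1$, and \eqref{xb} gives $x''\le\eta\xi$. Moreover $\mathcal G''\ge\kappa|\mathcal G'|$. So $D''\ge(\kappa-\eta)|f_x|\xi+f_{xx}\xi^2>0$. Every zero of $D'$ in the interval is therefore a strict minimum of $D$, and there is at most one.

We can also say when the crossing happens. Suppose that at some time in the interval $\omega_{DE}>-1$ and $\rho_{DE}<\rho_\Lambda(R_c)$, and that $R_h$ later falls to $R_c$. Then $D$ first decreases and later exceeds its initial value, so it has a minimum. On the other hand, for the holographic and scaling ends $R_h$ increases for ever and $D\le H^2\to0$. A crossing would make $D$ increase for ever, so there is none.

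\medskip\noindent\textbf{Result 2.}
\emph{Let $\mu\alpha\le0$ and $\nu\beta\le0$. The following hold on every solution.}
\begin{enumerate}
\item[(a)] \emph{If $g$ is non-decreasing and log-convex, then $\omega_{DE}'<0$ at every epoch at which $d\rho_\Lambda/dR_h<0$.}
\item[(b)] \emph{For the logarithmic entropy, whenever $R_h\ge R_c$ and $\omega_{DE}\ge-1$,}
\begin{equation}\label{wa}
\omega_{DE}'\le\tfrac43\,\eta\,\max(1,2/C^2).
\end{equation}
\item[(c)] \emph{If also $\eta\le\kappa$, then $\omega_{DE}$ equals $-1$ at most once while $R_h\ge R_c$, and it passes from quintessence to phantom. Starting from $R_h>R_c$, $\omega_{DE}>-1$ and $\rho_{DE}<\rho_\Lambda(R_c)$, the crossing occurs for the rip end and for a de Sitter end with $e^{x_*}<R_c$. It does not occur for the holographic and scaling ends.}
\end{enumerate}
At $a=1$ the local slope is $\omega_a=-\omega_{DE}'$. So \eqref{wa} excludes the region $\omega_0>-1$, $\omega_a<0$, apart from a strip of width $\frac43\eta K$, for all exponents $n$ and $m$.

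\medskip\noindent\textbf{The EoS with a negative geometric density.}
Finally, we show that the sign assumption cannot be dropped. Reverse crossings are known with energy exchange \cite{Sadjadi} and with entropies that grow faster than $R_h^4$ \cite{Yer}. Here we use neither.

First set $\gamma=\lambda=0$ and take a single term $\mathcal G\propto a^n$ of either sign. Write $q=1/h$ and $\epsilon=-H'/H$. Where $D'=0$ we have $n\mathcal G=2f(1-q)$ and $\epsilon=(3\Omega_m+4\Omega_r)/2$, with $\Omega_i=\rho_i/(3MH^2)$. Eqs.~\eqref{acc} and \eqref{Dpp} become
\begin{equation}\label{single}
D''=2f\left[(1-q)(n+2-3q)+q\epsilon\right].
\end{equation}

Now choose $n=-2$ and $\beta=0$, so that $\mathcal G=-Aa^{-2}$ with $A=\mu\alpha/(6M)$. At $a=1$ prescribe $H=H_1$ and any $\Omega_m>0$, $\Omega_r\ge0$ with $\Omega=\Omega_m+\Omega_r<1$. Since $\epsilon\le2\Omega$, we can choose $q$ with
\begin{equation}\label{window}
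1-\Omega<q<\min\left(\sqrt{1-\Omega},\ 1-\epsilon/3\right).
\end{equation}
Then set
\begin{equation}\label{data}
R_1\equiv R_h|_{a=1}=\frac1{qH_1},\qquad C^2=\frac{1-\Omega}{q^3},\qquad A=H_1^2\,\frac{(1-\Omega)(1-q)}{q}.
\end{equation}
At $a=1$ these give $D=qf=(1-\Omega)H_1^2$ and $D'=0$. So the Friedmann equation holds and $\omega_{DE}=-1$. From \eqref{single},
\begin{equation}\label{up}
\omega_{DE}'=2\left(1-q-\epsilon/3\right)>0 .
\end{equation}

It remains to check \eqref{hor}. For $a\ge1$ we have $R_h/a\le R_1$, and hence
\begin{equation}\label{hlow}
h^2\ge C^2-AR_1^2=\frac{1-\Omega}{q^2}>1 .
\end{equation}
Also $h$ is bounded above, because $a^2B$ is. So the trajectory exists for all $N\ge0$ and is a solution. For $a\le1$ the inequality $q>1-\Omega$ gives $A<\Omega H_1^2$, so $B>0$. The solution therefore continues into the past. There $f=O(a^{-2})$, and matter and radiation dominate.

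Now restore any fixed $\gamma$ and $\lambda$, keeping $q$. For $R_h\ge R_1$ the changes in $g$, $g_x$ and $g_{xx}$ tend to zero uniformly as $H_1\to0$. The conditions $D=(1-\Omega)H_1^2$ and $D'=0$ are a nonsingular linear system for $C^2$ and $A/H_1^2$. Its solution differs from \eqref{data} by $o(1)$. The strict inequalities in \eqref{up} and \eqref{hlow} therefore persist, and $h>1$ keeps $R_h\ge R_1$. The continuation into the past holds as long as $R_h\ge R_c$.

\medskip\noindent\textbf{Result 3.}
\emph{Fix any $\gamma$, $\lambda$ and any fractions $\Omega_m>0$, $\Omega_r\ge0$ with sum below one. For all sufficiently small $H_1$ there are couplings with $n=-2$, $\mu\alpha>0$, $\beta=0$, and a solution, such that $\omega_{DE}$ crosses from phantom to quintessence when $H=H_1$ and the fractions have these values. This solution has the holographic end, with no future singularity.}

\medskip
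For example, $\Omega_m=q=3/5$ and $\Omega_r=0$ give $C^2=50/27$, $A=4H_1^2/15$ and $\omega_{DE}'=1/5$, up to Planck suppressed terms.

Equation \eqref{single} also restricts the exponent when the correction is neglected. For $n>-2$, the inequality $D''<0$ requires
\begin{equation}
\epsilon<n+5-3q-\frac{n+2}{q}\le\left(\sqrt3-\sqrt{n+2}\right)^2 .
\end{equation}
If $\Omega_m\ge1/2$ at the crossing, then $\epsilon\ge3/4$. A single geometric term can then produce a transversal reverse crossing only if $n<-5/4$ or $n>19/4$.

\section{Conclusion}\label{s5}

In this paper, we have studied linear $F(R,T)$ gravity with logarithmic entropy corrected holographic dark energy, without assuming a form for the scale factor. The Friedmann equation reduces to one first order equation with a future boundary condition. Its ever expanding solutions end in a de Sitter, holographic, scaling or rip state, and Result 1 gives the exact condition for each. In an open set of couplings, which contains those plotted in Ref.~\cite{Amani}, there is no such solution with ordinary matter.

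We then used the boundary condition to bound the slope of the EoS. With non-negative geometric densities, and while the horizon is macroscopic, the dark energy can cross the phantom divide only once and only downwards. It cannot rise measurably on the quintessence side. For the area law its EoS decreases at all times. The direction favoured by DESI therefore needs a negative geometric density, and one term proportional to $a^{-2}$ is enough to produce it.

These results concern the homogeneous background, and we have made no fit to data. In the solutions of Result 3, $\rho_{DE}$ need not stay positive in the far past. The ends with a Planckian horizon are statements about the density \eqref{rhoL} taken literally, and higher corrections could change them. Perturbations and recollapsing histories remain to be studied.

\end{document}
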